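\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\cont{\mathfrak c}
\newcommand\Zar{\mathfrak Z}
\newcommand\CL{\mathrm{cl}}
\newcommand\Top{\mathcal T}
\newcommand\U{\mathscr U}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Markov's potential density problem for abelian groups]{A solution of Markov's potential density problem for abelian groups}
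\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov asked which subsets of a group are dense in some Hausdorff group topology. We give an algebraic description of these sets in every abelian group $G$, with no restriction on the size or structure of $G$. The topology can always be taken precompact, which answers a question of Dikranjan and Shakhmatov, and of the least possible weight $\log|G|$. More generally, we determine when the Zariski closures of countably many subsets of $G$ are their closures in a single Hausdorff group topology. This was known for $|G|\le 2^{\cont}$, where there is no obstruction. Two new phenomena occur in groups of size $(2^\cont)^+$: a Zariski dense subgroup can satisfy the known cardinal inequalities without being potentially dense, and two potentially dense subgroups need not be dense in a common topology.
\end{abstract}

\maketitle

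Throughout, $\N=\{0,1,2,\dots\}$, $\cont=2^\omega$, $\T=\R/\Z$, and $\|z\|$ is the distance from $z\in\T$ to $0$. For an infinite cardinal $\kappa$ we put $\log\kappa=\min\{\tau\ge\omega:\kappa\le2^\tau\}$. For an abelian group $G$ we write $G[n]=\{x\in G:nx=0\}$; thus $G[0]=G$. The only integer divisible by $0$ is $0$. If $Y$ is a subset and $L$ a subgroup of $G$, then $|Y/L|$ is the number of cosets of $L$ that meet $Y$. All results are proved in ZFC.

\section{Introduction}

\subsection{Potentially dense subsets of abelian groups}

A subset $X$ of a group $G$ is \emph{potentially dense} if it is dense in some Hausdorff group topology on $G$. The problem of describing such sets goes back to Markov \cite{Mar}, who settled it for $G=\Z$.

Let $G$ be abelian. The finite unions of cosets of the subgroups $G[n]$, $n\in\N$, are the closed sets of the \emph{Zariski topology} $\Zar_G$ \cite{Bryant,MZ}. They are closed in every Hausdorff group topology, so potentially dense sets are Zariski dense. Extending work of Tkachenko and Yaschenko \cite{TY}, Dikranjan and Shakhmatov proved the converse for $|G|\le\cont$ in \cite[Theorem D]{MZ}, and then for $|G|\le2^\cont$ in \cite{KW}. For larger groups they observed in \cite[Section 3]{HMP} that a potentially dense set $X$ satisfies
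\begin{equation}\label{old}
|mG|\le 2^{2^{|mX|}}\quad\text{for all }m\ge1.
\end{equation}
They proved that \eqref{old} is sufficient when $X$ is uncountable and $|mG|=|G|$ for all $m\ge1$. As far as we know, these are the strongest earlier results; see also the account in \cite[Section 1.3]{BDT}.

In general, Zariski density and \eqref{old} together are not sufficient (Example \ref{ex1}). The correct condition also measures $X$ modulo multiples of the group.

\begin{definition}\label{def:negl}
A subset $Y$ of an abelian group $H$ is \emph{negligible in $H$} if there are positive integers $m,k,j$ such that $mH$ is infinite and
\[
\max\{\,|mY/kmH|,\ |k^jmY|\,\}<\log\log|mH|.
\]
\end{definition}

Let $G^0$ be the Zariski connected component of zero. Explicitly, $G^0=G$ if $G$ is unbounded, and otherwise $G^0=G[n]$, where $n$ is the least positive integer with $nG$ finite.

\begin{thma}
For a subset $X$ of an infinite abelian group $G$, the following are equivalent:
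\begin{itemize}
\item[(i)] $X$ is potentially dense in $G$;
\item[(ii)] $X$ is dense in a precompact Hausdorff group topology on $G$ of weight $\log|G|$;
\item[(iii)] for no $a\in G$ is $(X-a)\cap G^0$ a finite union of negligible subsets of $G^0$.
\end{itemize}
\end{thma}

This solves Markov's problem for abelian groups. The implication (i)$\to$(ii) answers \cite[Question 6.1]{HMP}, which asks whether potential density is always witnessed by a precompact topology. The weight in (ii) is optimal, since a Hausdorff space of weight $w$ has at most $2^w$ points. For unbounded $G$, condition (iii) just says that $X$ is not a finite union of negligible sets. For bounded $G$, negligibility has a simpler form; see Proposition \ref{bounded}.

\subsection{Simultaneous realization of Zariski closures}

A group topology $\Top$ \emph{realizes} the Zariski closure of $X$ if $\CL_\Top(X)=\CL_{\Zar_G}(X)$. By \cite[Theorem C]{MZ}, if $|G|\le\cont$, then a single precompact metric topology does this for any countably many sets. By \cite[Theorem 4.1]{KW}, a precompact Hausdorff one does if $|G|\le 2^\cont$. In every larger group some set fails to be realizable, so the problem is to decide which sets and families are. The answer uses the following notions.

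\begin{definition}\label{def:thick}
A \emph{filtration} of an abelian group $G$ is an increasing chain of subgroups $G_\sigma$, indexed by the cardinals, such that $G_\sigma=\{0\}$ for finite $\sigma$ and $|G_\sigma|\le2^{2^\sigma}$ for all $\sigma$. Given a filtration and a subgroup $H$ of $G$, a set $Y\subseteq H$ is \emph{thin in $H$} if
\[
|mY/G_\sigma|\le\sigma\quad\text{and}\quad mH\not\subseteq G_\sigma
\]
for some integer $m\ge1$ and some cardinal $\sigma$. A subset of $H$ is \emph{thick in $H$} if it is not a finite union of sets thin in $H$.
\end{definition}

\begin{thmb}
For a countable family $\mathscr X$ of subsets of an infinite abelian group $G$, the following are equivalent:
\begin{itemize}
\item[(i)] some Hausdorff group topology on $G$ realizes the Zariski closure of every $X\in\mathscr X$;
\item[(ii)] some precompact Hausdorff group topology on $G$ of weight $\log|G|$ does so;
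\item[(iii)] $G$ has a filtration for which $(X-a)\cap G[n]$ is thick in $G[n]$ whenever $X\in\mathscr X$ and $a+G[n]$ is an infinite irreducible component of $\CL_{\Zar_G}(X)$.
\end{itemize}
\end{thmb}

The proof shows that each $G_\sigma$ in (iii) can be taken to be a sum of subgroups of the form $mG[n]$. So choosing a filtration amounts to attaching a cardinal to each of these countably many subgroups. For $|G|\le2^\cont$ condition (iii) always holds, and we recover both results quoted above, now with optimal weight (Corollary \ref{small}). For larger groups, (iii) cannot be checked one set at a time (Example \ref{ex3}). Countability of $\mathscr X$ cannot be relaxed in ZFC (Remark \ref{size}).

\subsection{A density theorem for arbitrary subgroups}

We call an infinite abelian group $H$ \emph{irreducible} if every $mH$ is either trivial or infinite. This is equivalent to irreducibility of $(H,\Zar_H)$; see \cite[Section 4]{MZ}. Theorems A and B are deduced from the next result.

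\begin{thmc}
Let $G$ be an infinite abelian group. Let $\mathscr P$ be a countable family of pairs $(X,H)$, where $H$ is an irreducible subgroup of $G$ and $X\subseteq H$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ has a Hausdorff group topology in which $X$ is dense in $H$ for all $(X,H)\in\mathscr P$;
\item[(ii)] $G$ has such a topology that is precompact and of weight $\log|G|$;
\item[(iii)] $G$ has a filtration for which $X$ is thick in $H$ for all $(X,H)\in\mathscr P$.
\end{itemize}
\end{thmc}

\subsection{Plan of the paper}

Section \ref{s:back} collects background, and Section \ref{s:nec} proves that (iii) is necessary in Theorem C. Sufficiency occupies Sections \ref{s:hom}--\ref{s:C}, where we map $G$ into a power of $\T$.

Two ingredients come from earlier work. We use locally constant functions on a Cantor cube as targets, as in the classical proof of the Hewitt--Marczewski--Pondiczery theorem and its version for groups in \cite{HMP}. The countable part of the construction is a Baire category argument of Kronecker--Weyl type, in the spirit of \cite{TY,KW}. Each of those constructions works at one cardinal. Here the images of a set in different quotients of $G$ have different sizes, and all of them must be controlled together. The main new tool for this is the reflection lemma of Section \ref{s:types}.

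Theorems B and A are proved in Sections \ref{s:B} and \ref{s:A}. Section \ref{s:ex} contains examples and a question.

\section{Background}\label{s:back}

\begin{fact}[{\cite[Sections 4 and 8]{MZ}}]\label{zar}
Let $G$ be an infinite abelian group.
\begin{itemize}
\item[(i)] $G^0$ is an irreducible subgroup of finite index in $G$.
\item[(ii)] A Zariski closed subset of $G$ is the union of its finitely many irreducible components. Each of them is a singleton or a coset of an irreducible subgroup $G[n]$, and none is contained in the union of the others.
\end{itemize}
\end{fact}

We also use the following standard results.

\begin{fact}\label{std}
\begin{itemize}
\item[(i)] In a Hausdorff space, the closure of a set of size at most $\sigma$ has size at most $2^{2^\sigma}$ \cite[Theorem 1.5.3]{Eng}.
\item[(ii)] No group is a union of finitely many cosets of subgroups of infinite index \cite{Neu}.
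\item[(iii)] If $\alpha$ is infinite, every abelian group of size at most $2^\alpha$ embeds in $\T^\alpha$. (Indeed, $\T^\alpha$ is divisible and all its ranks equal $2^\alpha$.)
\item[(iv)] (Dickson's lemma.) In a finite product of well-ordered sets, ordered coordinatewise, every subset has only finitely many minimal elements, and each of its members lies above one of them.
\end{itemize}
\end{fact}

Let $W$ be an abelian group and $n\in\N$. A sequence $(a_q)_{q\in\N}$ in $W[n]$ is \emph{$n$-divergent} if, for every $m\ge1$ not divisible by $n$, the sequence $(ma_q)$ takes each value only finitely often. This is the sequential form of the almost $n$-torsion sets of \cite{MZ}. The next lemma is a variant of Weyl's criterion \cite{Weyl}.

\begin{lemma}\label{weyl}
Let $(a_q)$ be $n$-divergent in $W$, let $E\subseteq W$ be finite, and let $\delta,\eps>0$. There is $q$ such that, for every $z\in\T[n]$, some character $\chi:W\to\T$ satisfies $\|\chi(a_q)-z\|<\eps$ and $\|\chi(w)\|<\delta$ for all $w\in E$.
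\end{lemma}

\begin{proof}
The characters satisfying the last condition form a non-empty open subset $V$ of the compact dual of $W$. Let $\mu$ be Haar measure restricted to $V$ and normalized, and let $\mu_q$ be its image under $\chi\mapsto\chi(a_q)$. The $m$-th Fourier coefficient of $\mu_q$ is $\int e^{2\pi i\chi(ma_q)}\,d\mu(\chi)$. It equals $1$ if $n\mid m$, and otherwise tends to $0$ as $q\to\infty$ by the Riemann--Lebesgue lemma. Hence $\mu_q$ converges weakly to the Haar measure of $\T[n]$. Cover $\T[n]$ by finitely many open arcs of length less than $\eps$, each meeting $\T[n]$. For large $q$ all of them have positive $\mu_q$-measure.
\end{proof}

\section{The filtration defined by a group topology}\label{s:nec}

\begin{proposition}\label{nec}
In Theorem C, {\rm(i)} implies {\rm(iii)}.
\end{proposition}

\begin{proof}
Fix a topology as in (i). For infinite $\sigma$, let $G_\sigma$ be the sum of those subgroups $mH$, with $m\ge1$ and $(X,H)\in\mathscr P$, that lie in the closure of some subset of $G$ of size at most $\sigma$. For finite $\sigma$ let $G_\sigma=\{0\}$. There are only countably many summands, so for infinite $\sigma$ the group $G_\sigma$ lies in the closure of a subgroup of size at most $\sigma$. By Fact \ref{std}(i) we have a filtration.

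Let $(X,H)\in\mathscr P$, and let $Y$ be thin in $H$, as witnessed by $m$ and $\sigma$. We claim that $Y$ is covered by finitely many cosets of a closed subgroup of $H$ of infinite index.

If $\sigma$ is finite, then $mY$ is finite, while $mH$ is non-trivial and hence infinite. So $H[m]$ works. If $\sigma$ is infinite, then $mY\subseteq\overline A$ for a subgroup $A$ of $G$ with $|A|\le\sigma$. The subgroup $L=\{h\in H:mh\in\overline A\}$ is closed in $H$ and contains $Y$. If $L$ had finite index in $H$, then $mH\subseteq\overline{F+A}$ for a finite set $F$. This would give $mH\subseteq G_\sigma$, a contradiction. The claim is proved.

If $X$ were a finite union of thin sets, its closure $H$ would be covered by finitely many cosets of subgroups of infinite index. This contradicts Fact \ref{std}(ii).
\end{proof}

\section{Filtered homomorphisms}\label{s:hom}

In Sections \ref{s:hom}--\ref{s:C} we assume condition (iii) of Theorem C. We put $\theta=|G|$, and all cardinals used as indices are at most $\theta$.

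First we adjust the filtration. Replace $G_\theta$ by $G$. For $\sigma<\theta$, replace $G_\sigma$ by the sum of those $mH$, with $m\ge1$ and $(X,H)\in\mathscr P$, that it contains. A set that is thin in $H$ for the new filtration is thin for the old one, so (iii) still holds. A well-ordered chain of subsets of a countable set has only countably many distinct members. Therefore
\[
\Sigma=\{\sigma:G_\sigma\ne G_\tau\text{ for all }\tau<\sigma\}
\]
is countable. It contains $0$, and its other members are infinite. For each $\sigma$ there is a unique $\sigma^*\in\Sigma$ with $G_{\sigma^*}=G_\sigma$, and $\sigma^*\le\sigma$. For $0<\sigma\in\Sigma$ we write $G_{<\sigma}=\bigcup_{\tau<\sigma}G_\tau$.

Our target group is
\[
K=\T^{\N\times\Omega},\qquad\text{where }\Omega=\{0,1\}^\theta.
\]
For $u\in\Omega$ and infinite $\sigma$, let $u^\sigma\in\Omega$ agree with $u$ at the ordinals below $\sigma$ and vanish elsewhere. Define $P_\sigma:K\to K$ by $(P_\sigma f)(l,u)=f(l,u^\sigma)$. For finite $\sigma$ let $P_\sigma=0$. Put $K_\sigma=P_\sigma K$. Then $P_\sigma P_\tau=P_{\min\{\sigma,\tau\}}$ and $K_\theta=K$. We need two subgroups of $K$:
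\begin{itemize}
\item $B$ consists of all $f$ such that $\sup_u\|f(l,u)\|\to0$ as $l\to\infty$;
\item $D$ consists of all $f$ that take values in $\Q/\Z$, vanish for all large $l$, and depend on only finitely many coordinates of $u$.
\end{itemize}
Let $B_\sigma=B\cap K_\sigma$ and $D_\sigma=D\cap K_\sigma=P_\sigma D$. Then $|D_\sigma|\le\sigma$ for infinite $\sigma$. Each $B_\sigma$ is divisible: to divide $f$ by $m$, compose it with a map $\T\to\T$ that selects an $m$-th root of least norm.

For $k\in\N$, let $T_kf$ agree with $f$ for $l\le k$ and vanish for $l>k$. Note that $T_kK_\sigma\subseteq B_\sigma$. We write $f\equiv_kg$ if $T_kf=T_kg$.

\begin{lemma}\label{approx}
Let $J\subseteq\N\times\Omega$ be finite and $\omega\le\sigma\le\tau$. Suppose that any two points of $\Omega$ occurring in $J$ that differ below $\tau$ also differ below $\sigma$. Let $Q$ be a subgroup of $\Q/\Z$ at distance less than $\eps$ from each point of $\T[n]$. Then for every $g\in K_\tau[n]$ there is a $Q$-valued $f\in D_\sigma$ with $\|f-g\|<\eps$ on $J$. In particular, $D_\omega[n]$ is dense in $K_\omega[n]$ in the product topology.
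\end{lemma}

\begin{proof}
There is a finite set $E\subseteq\sigma$ such that, for $(l,u)\in J$, the value $g(l,u)$ depends only on $(l,u|_E)$. Define $f$ as a function of $(l,u|_E)$. On the finitely many pairs arising from $J$, give it values in $Q$ within $\eps$ of those of $g$. On all other pairs let it be $0$.
\end{proof}

A homomorphism $\phi$ from a subgroup $A$ of $G$ to $K$ is \emph{filtered} if $\phi(A\cap G_\sigma)\subseteq K_\sigma$ for all $\sigma$. It is enough to check this for $\sigma\in\Sigma$.

\begin{lemma}\label{ext}
Let $A$ be a subgroup of $G$ and $\phi:A\to B$ a filtered homomorphism.
\begin{itemize}
\item[(i)] $\phi$ extends to a filtered homomorphism $G\to B$.
\item[(ii)] Let $s\in G$ and $b\in B$. Suppose that $mb-\phi(a)\in K_\sigma$ whenever $m\in\Z$, $a\in A$, $\sigma\in\Sigma$ and $ms-a\in G_\sigma$. Then $\phi$ extends to a filtered homomorphism $A+\langle s\rangle\to B$ sending $s$ to $b$.
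\end{itemize}
\end{lemma}

\begin{proof}
(i) We extend $\phi$ to $A+G_\sigma$ by recursion on $\sigma\in\Sigma$. Suppose that it is defined and filtered on $A'=A+G_{<\sigma}$. Since $B_\sigma$ is divisible, the restriction $A'\cap G_\sigma\to B_\sigma$ extends to $G_\sigma\to B_\sigma$. Together with $\phi$ this gives a homomorphism on $A'+G_\sigma$. For $\tau<\sigma$ we have $G_\tau\subseteq A'$, so the condition at $\tau$ still holds. If $\tau\ge\sigma$ and $a+g\in G_\tau$ with $a\in A'$ and $g\in G_\sigma$, then $a\in G_\tau$, so $\phi(a)+\phi(g)\in K_\tau$.

(ii) Put $\phi(ms-a)=mb-\phi(a)$. The hypothesis for $\sigma=0$ says that this is well defined, and for the other $\sigma$ that it is filtered.
\end{proof}

The next lemma takes care of the Hausdorff property and of the weight, whatever we do later.

\begin{lemma}\label{psi}
There are a filtered homomorphism $\psi:G\to K$ and a set $\Omega'\subseteq\Omega$ with $|\Omega'|\le\log|G|$ such that, for every homomorphism $\phi:G\to B$, the characters
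\[
g\mapsto(\psi(g)+\phi(g))(l,u),\qquad(l,u)\in\N\times\Omega',
\]
separate the points of $G$.
\end{lemma}

\begin{proof}
Let $0<\sigma\in\Sigma$ and $\alpha=\min\{2^\sigma,\log|G|\}$, so that $|G_\sigma|\le2^\alpha$. Choose $\Omega_\sigma\subseteq\{u^\sigma:u\in\Omega\}$ of size $\alpha$. By Fact \ref{std}(iii) and divisibility of $\T$, there are characters $\chi_{\sigma,v}$ of $G$, for $v\in\Omega_\sigma$, that vanish on $G_{<\sigma}$ and separate the points of $G_\sigma/G_{<\sigma}$. Put $\chi_{\sigma,v}=0$ for all other $v\in\Omega$. Let $(\sigma_l)_{l\in\N}$ list each member of $\Sigma\setminus\{0\}$ infinitely often, and define
\[
\psi(g)(l,u)=\chi_{\sigma_l,u^{\sigma_l}}(g),\qquad\Omega'=\bigcup_{0<\sigma\in\Sigma}\Omega_\sigma.
\]
If $g\in G_\sigma$, then $\psi(g)(l,u)$ vanishes when $\sigma_l>\sigma$ and depends only on $l$ and $u^\sigma$ when $\sigma_l\le\sigma$. So $\psi$ is filtered.

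Let $g\ne0$, and let $\sigma$ be least with $g\in G_\sigma$. Then $\chi_{\sigma,v}(g)\ne0$ for some $v\in\Omega_\sigma$. As $l\to\infty$ through the indices with $\sigma_l=\sigma$, the values $(\psi(g)+\phi(g))(l,v)$ converge to $\chi_{\sigma,v}(g)$. So one of them is non-zero.
\end{proof}

We fix $\psi$ and $\Omega'$. For any homomorphism $\phi$ from a subgroup of $G$ to $B$ we write $\Phi=\psi+\phi$. It remains to find $\phi:G\to B$ such that $\Phi(X)$ is dense in $\Phi(H)$ for all $(X,H)\in\mathscr P$.

\section{Types and a reflection lemma}\label{s:types}

\begin{definition}
A \emph{type} is a set $t\subseteq\Z\times\Sigma$ whose sections $\{m:(m,\sigma)\in t\}$ are ideals of $\Z$ that increase with $\sigma$. We put
\[
G^t=\{g\in G:mg\in G_\sigma\text{ for all }(m,\sigma)\in t\},
\]
and define $K^t$ in the same way. For $y\in G$ and $A\subseteq G$ let
\[
t(y/A)=\{(m,\sigma)\in\Z\times\Sigma:my\in A+G_\sigma\}.
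\]
A set $S\subseteq G$ is \emph{$t$-homogeneous} if $t(s-s'/\{0\})=t$ for all distinct $s,s'\in S$.
\end{definition}

If $A$ is a subgroup, then $t(y/A)$ is a type, and it equals $\Z\times\Sigma$ exactly when $y\in A$. Since $\Z$ is Noetherian and $\Sigma$ is well ordered, a type has only finitely many distinct sections. So it is the smallest type containing some finite set. It follows that there are only countably many types, and that they satisfy the ascending chain condition.

We use elementary submodels; see \cite{Dow} for background. Fix a sufficiently large regular cardinal $\Theta$. By the L\"owenheim--Skolem theorem there is an increasing chain of elementary submodels $M_\kappa$ of $H(\Theta)$, indexed by the infinite cardinals $\kappa\le\theta$, such that:
\begin{itemize}
\item $|M_\kappa|=\kappa$ and $\kappa\subseteq M_\kappa$, and $\kappa\in M_\kappa$ if $\kappa$ is a successor cardinal;
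\item $M_\kappa=\bigcup_{\omega\le\rho<\kappa}M_\rho$ if $\kappa$ is an uncountable limit cardinal;
\item the group $G$, the family $(G_\sigma)_{\sigma\in\Sigma}$ and $\mathscr P$ belong to $M_\omega$.
\end{itemize}
Put $W_\kappa=G\cap M_\kappa$. This is a subgroup of size at most $\kappa$, and $W_\theta=G$. As usual,
\begin{equation}\label{inside}
A\in M_\kappa\text{ and }|A|\le\kappa\quad\text{imply}\quad A\subseteq M_\kappa.
\end{equation}
In particular, $M_\omega$ contains every type and both members of every pair in $\mathscr P$.

\begin{lemma}\label{basic}
Let $y\in G$.
\begin{itemize}
\item[(i)] As $\kappa$ increases, $t(y/W_\kappa)$ increases through finitely many values. Every value other than $t(y/W_\omega)$ is first taken at a successor cardinal.
\item[(ii)] If $t=t(y/W_\kappa)$, then $y+G^t\in M_\kappa$. If moreover $y\in Y\in M_\kappa$, then $Y\cap(y+G^t)$ meets $W_\kappa$.
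\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from the ascending chain condition and the continuity of the chain at limit cardinals.

(ii) Let $t$ be generated by finitely many pairs $(m_i,\sigma_i)$. Choose $w_i\in W_\kappa$ with $m_iy-w_i\in G_{\sigma_i}$. Then $y+G^t=\{z\in G:m_iz-w_i\in G_{\sigma_i}\text{ for all }i\}$ is defined from parameters in $M_\kappa$. The second assertion holds because every non-empty member of $M_\kappa$ meets $M_\kappa$.
\end{proof}

Suppose that the type of $y$ grows between $W_\rho$ and $W_{\rho^+}$. The next lemma provides $\rho^+$ independent replacements for the part of $y$ that becomes determined at this step. Each of them can be completed to a point that is at least as free as $y$ at all later steps.

\begin{lemma}[Reflection]\label{refl}
Let $\omega\le\rho<\theta$ and $\lambda=\rho^+$. Let $y\in Y\subseteq G$ with $Y\in M_\rho$, and suppose that $t=t(y/W_\rho)$ differs from $t_1=t(y/W_\lambda)$. Then there is a $t$-homogeneous set $S\in M_\lambda$, with $S\subseteq y+G^t$ and $|S|=\lambda$, such that for every $s\in S$ some $z\in Y\cap(s+G^{t_1})$ satisfies
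\begin{equation}\label{freer}
t(z/W_\mu)\subseteq t(y/W_\mu)\quad\text{for all }\mu\ge\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_1\subsetneq\dots\subsetneq t_r=\Z\times\Sigma$ be the values of $t(y/W_\mu)$ for $\mu\ge\lambda$. For $2\le i\le r$, the value $t_i$ is first taken at a successor $\rho_i^+$. Thus $\rho_i\ge\lambda$ and $t(y/W_{\rho_i})=t_{i-1}$.

Let $\bar\nu=(\nu_2,\dots,\nu_r)$ be a tuple of infinite cardinals not exceeding $\theta$. Call $Z\subseteq G$ \emph{$\bar\nu$-small} if there are sets $A_i\subseteq G$ with $|A_i|<\nu_i$ such that every $z\in Z$ satisfies $t(z/A_i)\not\subseteq t_{i-1}$ for some $i\in\{2,\dots,r\}$. (If $r=1$, this means $Z=\emptyset$.) Put
\[
S(\bar\nu)=\{s\in y+G^t:Y\cap(s+G^{t_1})\text{ is not $\bar\nu$-small}\}.
\]
The function $\bar\nu\mapsto S(\bar\nu)$ is decreasing. It belongs to $M_\rho$ by Lemma \ref{basic}(ii).

From now on, let $\nu_i$ be the least cardinal in $M_\lambda$ greater than $\rho_i$. It exists and is at most $\theta$, because $\theta\in M_\lambda$. Then $S(\bar\nu)\in M_\lambda$.

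\emph{Step 1: every $s\in S(\bar\nu)$ has a point $z$ as required.} Since $|W_{\rho_i}|<\nu_i$, there is $z\in Y\cap(s+G^{t_1})$ with $t(z/W_{\rho_i})\subseteq t_{i-1}$ for all $i\in\{2,\dots,r\}$. Let $\mu\ge\lambda$. If $t(y/W_\mu)=t_r$, then \eqref{freer} is trivial. If $t(y/W_\mu)=t_{i-1}$ with $i\le r$, then $\mu\le\rho_i$, and \eqref{freer} follows.

\emph{Step 2: $y\in S(\bar\nu)$.} The set $Y\cap(y+G^{t_1})$ belongs to $M_\lambda$ by Lemma \ref{basic}(ii). If it were $\bar\nu$-small, the witnesses $A_i$ could be chosen in $M_\lambda$. Then $|A_i|\in M_\lambda$, so $|A_i|\le\rho_i$ by the choice of $\nu_i$. Since $M_\lambda\subseteq M_{\rho_i}$, \eqref{inside} gives $A_i\subseteq W_{\rho_i}$. Hence $t(y/A_i)\subseteq t_{i-1}$ for all $i$, a contradiction.

\emph{Step 3: $S(\bar\nu)$ has a $t$-homogeneous subset of size $\lambda$.} Let $\Gamma$ be the set of all tuples $(\xi,\bar\eta)$ of infinite cardinals not exceeding $\theta$ such that every $t$-homogeneous subset of $S(\bar\eta)$ has size at most $\xi$. Then $\Gamma\in M_\rho$. By Dickson's lemma $\Gamma$ has finitely many minimal elements, so they all lie in $M_\rho$.

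Suppose that Step 3 fails. Then $(\rho,\bar\nu)\in\Gamma$, so there is $(\xi,\bar\eta)\in\Gamma\cap M_\rho$ with $\xi\le\rho$ and $\bar\eta\le\bar\nu$. By Step 2, $y\in S(\bar\eta)$. Choose in $M_\rho$ a maximal $t$-homogeneous subset $S_0$ of $S(\bar\eta)$. As $|S_0|\le\rho$, we have $S_0\subseteq W_\rho$. For $s\in S_0$ we have $y-s\in G^t$, so
\[
t\subseteq t(y-s/\{0\})\subseteq t(y/W_\rho)=t.
\]
Also $y\notin W_\rho$, because $t\ne t_1$. Thus $S_0\cup\{y\}$ is a larger $t$-homogeneous subset of $S(\bar\eta)$, a contradiction.

Since $S(\bar\nu)$, $t$ and $\lambda$ belong to $M_\lambda$, the subset in Step 3 can be chosen in $M_\lambda$.
\end{proof}

\section{Construction of the homomorphism}\label{s:constr}

\subsection{The countable stage}\label{ss:count}

Let $(X,H)\in\mathscr P$. For each $\sigma$ let $e_\sigma\in\N$ generate the ideal $\{m\in\Z:mH\subseteq G_\sigma\}$, and put $n=e_0$ and $e=e_\omega$. These ideals increase with $\sigma$, and $e_\theta=1$. So there are cardinals $\omega=\tau_0<\dots<\tau_r\le\theta$, with $r\ge0$, and numbers $n_1,\dots,n_r\in\N$ such that
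\[
e_\sigma=n_i\ \text{ for }\tau_{i-1}\le\sigma<\tau_i,\qquad e_\sigma=1\ \text{ for }\sigma\ge\tau_r.
\]
Note that $e=1$ if $r=0$, and $e=n_1$ otherwise.

Let $N\ge1$, and let $\bar\sigma=(\sigma_1,\dots,\sigma_r)$ be a tuple of cardinals with $\tau_{i-1}\le\sigma_i<\tau_i$. We call $y\in X$ \emph{$(\bar\sigma,N)$-generic} if
\[
my\notin W_{\sigma_i}+G_{\sigma_i}\quad\text{whenever }1\le i\le r,\ 1\le m\le N\text{ and }n_i\nmid m.
\]
Let $X(\bar\sigma,N)$ be the set of all $x\in X\cap W_\omega$ such that $x\in y+G^{t(y/W_\omega)}$ for some $(\bar\sigma,N)$-generic $y\in X$.

\begin{lemma}\label{anchors}
There are only countably many distinct sets $X(\bar\sigma,N)$, and each of them contains an $n$-divergent sequence.
\end{lemma}

\begin{proof}
Fix $N$. For $x\in W_\omega$, the set of all $\bar\sigma$ with $x\notin X(\bar\sigma,N)$ is upward closed. By Dickson's lemma it consists of the tuples lying above one of finitely many tuples. Let $C$ be the countable set of cardinals that occur in these finitely many tuples as $x$ ranges over $W_\omega$. Then $X(\bar\sigma,N)$ depends only on the initial segments $\{c\in C:c\le\sigma_i\}$ of $C$, and $C$ has only countably many initial segments. This proves the first assertion.

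Write $W_\omega$ as an increasing union of finite sets $F_q$, and put
\[
Y_q=\{x\in X:mx\notin F_q\text{ whenever }1\le m\le q\text{ and }n\nmid m\}.
\]
Then $Y_q\in M_\omega$, and $X\setminus Y_q$ is a finite union of sets thin in $H$. The points of $X$ that are not $(\bar\sigma,N)$-generic also form such a union, because $|W_{\sigma_i}|\le\sigma_i$ and $mH\not\subseteq G_{\sigma_i}$ when $n_i\nmid m$. As $X$ is thick, $Y_q$ contains a $(\bar\sigma,N)$-generic point. Lemma \ref{basic}(ii) now gives $x_q\in Y_q\cap X(\bar\sigma,N)$. The sequence $(x_q)$ is $n$-divergent.
\end{proof}

\begin{lemma}\label{stage0}
There is a homomorphism $\phi:W_\omega\to B_\omega$ with the following property. For every $(X,H)\in\mathscr P$ with $e\ne0$, and for all $\bar\sigma$ and $N$, the set $\Phi(eX(\bar\sigma,N))$ is dense in $K_\omega[n/e]$ in the product topology.
\end{lemma}

\begin{proof}
If $(x_q)$ is $n$-divergent in $H$ and $e\ne0$, then $(ex_q)$ is $(n/e)$-divergent and lies in $G_\omega$. So by Lemma \ref{anchors} it suffices to treat countably many sequences $(a_q)$ in $W_\omega\cap G_\omega$, each $d$-divergent for some $d\in\N$, and to make each set $\{\Phi(a_q):q\in\N\}$ dense in the corresponding $K_\omega[d]$.

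The group $B_\omega$ is complete in the supremum norm $\|\cdot\|_\infty$. Hence $\mathrm{Hom}(W_\omega,B_\omega)$, with the topology of pointwise convergence, is completely metrizable. For one of our sequences, $f\in D_\omega[d]$ and $k\ge1$, consider the open set
\[
O=\{\phi:\|T_k(\psi(a_q)+\phi(a_q)-f)\|_\infty<1/k\text{ for some }q\}.
\]
We show that $O$ is dense. Take any $\phi$, a finite set $E\subseteq W_\omega$ and $\delta>0$. Apply Lemma \ref{weyl} with $\eps=1/(2k)$ to obtain $q$ and a character $\chi_z$ for each $z\in\T[d]$. The function $g=f-\psi(a_q)-\phi(a_q)$ lies in $K_\omega[d]$. Define
\[
\eta(w)(l,u)=\chi_{g(l,u)}(w)\ \text{ for }l\le k,\qquad\eta(w)(l,u)=0\ \text{ for }l>k.
\]
Then $\eta\in\mathrm{Hom}(W_\omega,B_\omega)$, $\|\eta(w)\|_\infty\le\delta$ for $w\in E$, and $\phi+\eta\in O$.

By the Baire category theorem, some $\phi$ belongs to all the countably many sets $O$. It is as required, since $D_\omega[d]$ is dense in $K_\omega[d]$ by Lemma \ref{approx}.
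\end{proof}

This $\phi$ is filtered, because its values lie in $K_\omega$.

\subsection{The uncountable stages}

\begin{lemma}\label{stage}
Let $\omega\le\rho<\theta$ and $\lambda=\rho^+$. Every filtered homomorphism $\phi:W_\rho\to B$ has a filtered extension $W_\lambda\to B$ with the following property.
\begin{itemize}
\item[$(*_\lambda)$] Let $t$ be a type, $x\in W_\lambda$, $f\in D_\lambda\cap K^t$ and $k\in\N$. Let $S\in M_\lambda$ be a $t$-homogeneous subset of $x+G^t$ of size $\lambda$. Then $\Phi(s)\equiv_k\Phi(x)+f$ for some $s\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
There are at most $\lambda$ such tuples $(t,x,f,k,S)$. We treat them one at a time in a recursion of length at most $\lambda$. Before each step, $\phi$ is defined and filtered on a subgroup $A$ with $W_\rho\subseteq A\subseteq W_\lambda$ and $|A|\le\rho$. By Lemma \ref{ext}(i) we may enlarge $A$ so that $x\in A$.

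By \eqref{inside}, $S\subseteq W_\lambda$. If $(m,\sigma)\in(\Z\times\Sigma)\setminus t$, then $s\mapsto ms+G_\sigma$ is injective on $S$. So at most $\rho$ points $s\in S$ satisfy $ms\in A+G_\sigma$. Since there are only countably many pairs $(m,\sigma)$, some $s\in S$ has $t(s/A)\subseteq t$. Put
\[
c=T_k(f-\psi(s-x)),\qquad b=\phi(x)+c.
\]
As $s-x\in G^t$ and $\psi$ is filtered, $c\in B\cap K^t$.

We check the hypothesis of Lemma \ref{ext}(ii). Suppose that $ms-a\in G_\sigma$ with $a\in A$ and $\sigma\in\Sigma$. Then $(m,\sigma)\in t$, so $m(s-x)\in G_\sigma$, and therefore $mx-a\in A\cap G_\sigma$. Hence $mb-\phi(a)=\phi(mx-a)+mc\in K_\sigma$. So we may extend $\phi$ by $\phi(s)=b$, and then
\[
\Phi(s)=\psi(s)+\phi(x)+c\equiv_k\Phi(x)+f.
\]
We take unions at limit steps. At the end we extend $\phi$ to $W_\lambda$ by Lemma \ref{ext}(i).
\end{proof}

Start with Lemma \ref{stage0}, apply Lemma \ref{stage} at successor cardinals, and take unions at limit cardinals. This produces a filtered homomorphism $\phi:G\to B$, which we now fix. The homomorphism $\Phi=\psi+\phi$ is filtered as well.

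\begin{proposition}\label{hit}
Let $\kappa$ be infinite, and let $y\in Y\subseteq G$ with $Y\in M_\kappa$. Let $t=t(y/W_\kappa)$, $x\in W_\kappa\cap(y+G^t)$ and $k\in\N$. Suppose that $f\in D$ satisfies, for all integers $m$ and cardinals $\sigma$,
\begin{equation}\label{adm}
my\in W_{\max\{\sigma,\kappa\}}+G_\sigma\quad\Longrightarrow\quad mf\in K_\sigma.
\end{equation}
Then $\Phi(y')\equiv_k\Phi(x)+f$ for some $y'\in Y$.
\end{proposition}

\begin{proof}
By the ascending chain condition, we may assume that the proposition holds, for all choices of the other data, whenever the type is strictly larger than $t$.

If $t=\Z\times\Sigma$, then $x=y$, and \eqref{adm} with $m=1$ and $\sigma=0$ gives $f=0$. So $y'=y$ works.

Otherwise, let $\lambda>\kappa$ be least such that $t_1=t(y/W_\lambda)\ne t$. By Lemma \ref{basic}(i), $\lambda=\rho^+$ with $\rho\ge\kappa$ and $t(y/W_\rho)=t$. Take $S\subseteq y+G^t=x+G^t$ from Lemma \ref{refl}. Condition \eqref{adm} implies $f\in K^t$, so $P_\lambda f\in D_\lambda\cap K^t$. By $(*_\lambda)$ there is $s\in S$ with
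\begin{equation}\label{step}
\Phi(s)\equiv_k\Phi(x)+P_\lambda f.
\end{equation}
Choose $z\in Y\cap(s+G^{t_1})$ satisfying \eqref{freer}. Since $s\in W_\lambda$, we have $t_1\subseteq t(z/W_\lambda)$. By \eqref{freer}, equality holds.

We claim that $f'=f-P_\lambda f$ satisfies \eqref{adm} with $z$ and $\lambda$ in place of $y$ and $\kappa$. Suppose that $mz\in W_\mu+G_\sigma$, where $\mu=\max\{\sigma,\lambda\}$. Then $(m,\sigma^*)\in t(z/W_\mu)\subseteq t(y/W_\mu)$, so $my\in W_\mu+G_\mu$. By \eqref{adm}, $mf\in K_\mu$. If $\sigma\le\lambda$, this gives $mf'=0$. If $\sigma>\lambda$, it gives $mf'\in K_\sigma$. The claim is proved.

Since $t_1\supsetneq t$, the inductive hypothesis applies to $\lambda,Y,z,s$ and $f'$. It yields $y'\in Y$ with $\Phi(y')\equiv_k\Phi(s)+f'$. By \eqref{step}, $\Phi(y')\equiv_k\Phi(x)+f$.
\end{proof}

\section{Proof of Theorem C}\label{s:C}

\begin{proposition}\label{dense}
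For every $(X,H)\in\mathscr P$, the set $\Phi(X)$ is dense in $\Phi(H)$ in the product topology.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{ss:count}. Fix $h\in H$, $\eps>0$, $k\in\N$ and a finite set $J\subseteq\{0,\dots,k\}\times\Omega$. We shall find $y'\in X$ with $\|\Phi(y')-\Phi(h)\|<(r+1)\eps$ on $J$. This suffices, as $r$ depends only on $H$.

For $1\le i\le r$ choose a cardinal $\sigma_i$ with $\tau_{i-1}\le\sigma_i<\tau_i$ such that any two points of $\Omega$ occurring in $J$ that differ below $\tau_i$ also differ below $\sigma_i^+$. Choose an integer $N>\max\{1/\eps,n_1,\dots,n_r\}$.

Next choose $x\in X(\bar\sigma,N)$ such that $g=\Phi(h-x)$ satisfies $\|eg\|<\eps$ on $J$. If $e=0$, any $x$ will do. If $e\ne0$, this is possible by Lemma \ref{stage0}, because $\Phi(eh)\in K_\omega[n/e]$. Let $y\in X$ be a $(\bar\sigma,N)$-generic point with $x\in y+G^{t(y/W_\omega)}$.

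Since $h-x\in H$ and $\Phi$ is filtered, $e_\sigma g\in K_\sigma$ for all $\sigma$. In particular $g\in K_{\tau_r}$, and
\[
g=P_\omega g+\sum_{i=1}^r(P_{\tau_i}-P_{\tau_{i-1}})g,\qquad(P_{\tau_i}-P_{\tau_{i-1}})g\in K_{\tau_i}[n_i].
\]
There is $g_0\in K_\omega[e]$ with $\|P_\omega g-g_0\|<\eps$ on $J$. For $e=0$ take $g_0=P_\omega g$. For $e\ne0$ we have $eP_\omega g=eg$, so we can compose $P_\omega g$ with a nearest-point map $\T\to\T[e]$. If $r=0$, then $g_0=0$. If $r\ge1$, then $g_0\in K_{\tau_1}[n_1]$, and we add it to the term with $i=1$. In both cases we obtain $g_i\in K_{\tau_i}[n_i]$, for $1\le i\le r$, such that
\begin{equation}\label{decomp}
\|g-(g_1+\dots+g_r)\|<\eps\quad\text{on }J.
\end{equation}

Let $d_i\in\N$ generate the ideal $\{m:my\in W_{\sigma_i}+G_{\sigma_i}\}$. If $n_i\ne0$, then $d_i\mid n_i$, and genericity of $y$ forces $d_i=n_i$. If $n_i=0$, genericity gives $d_i=0$ or $d_i>N$. In all cases $(\Q/\Z)[d_i]$ is at distance less than $\eps$ from each point of $\T[n_i]$. By Lemma \ref{approx} there is $f_i\in D_{\sigma_i^+}[d_i]$ with $\|f_i-g_i\|<\eps$ on $J$.

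Each $f_i$ satisfies \eqref{adm} with $\kappa=\omega$. Indeed, let $my\in W_{\max\{\sigma,\omega\}}+G_\sigma$. If $\sigma\le\sigma_i$, then $d_i\mid m$, so $mf_i=0$. If $\sigma>\sigma_i$, then $f_i\in K_\sigma$. Hence $f=f_1+\dots+f_r$ satisfies \eqref{adm} too. Proposition \ref{hit} gives $y'\in X$ with $\Phi(y')\equiv_k\Phi(x)+f$. On $J$ we have $\Phi(y')-\Phi(h)=f-g$, which has norm less than $(r+1)\eps$ by \eqref{decomp}.
\end{proof}

\begin{proof}[\bf Proof of Theorem C]
The implication (ii)$\to$(i) is trivial, and (i)$\to$(iii) is Proposition \ref{nec}.

Assume (iii). Give $G$ the coarsest topology in which the characters $g\mapsto\Phi(g)(l,u)$, for $(l,u)\in\N\times\Omega'$, are continuous. By Lemma \ref{psi} this is a precompact Hausdorff group topology of weight at most $\log|G|$, and hence of weight exactly $\log|G|$. By Proposition \ref{dense}, $X$ is dense in $H$ for all $(X,H)\in\mathscr P$.
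\end{proof}

\section{Realizing Zariski closures}\label{s:B}

Let $X\subseteq G$, and let $C=a+H$, with $H=G[n]$, be an infinite irreducible component of $\CL_{\Zar_G}(X)$. Write $X_C=(X-a)\cap H$. Let $R$ be the union of the other components, and put $R_C=(R-a)\cap H$.

By Fact \ref{zar}(ii), $R_C$ is a finite union of cosets of proper subgroups of $H$ of the form $H[m]$. For such a coset $Y$ we have $|mY|=1$ and $mH\ne\{0\}$. So $R_C$ is a finite union of sets thin in $H$, for every filtration.

\begin{proof}[\bf Proof of Theorem B]
The implication (ii)$\to$(i) is trivial.

(i)$\to$(iii) Let $\Top$ be as in (i). For $X$, $C$ and $R$ as above, $R$ is $\Top$-closed and $X\subseteq(X\cap C)\cup R$. Hence $C\subseteq\CL_\Top(X\cap C)\cup R$, and so $X_C\cup R_C$ is $\Top$-dense in $H$. Apply Theorem C to the countably many pairs $(X_C\cup R_C,H)$. We obtain a filtration for which every $X_C\cup R_C$ is thick. Then every $X_C$ is thick as well.

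(iii)$\to$(ii) Apply Theorem C to the pairs $(X_C,H)$. In the resulting topology $\Top$, the closure of $X\in\mathscr X$ contains every infinite component of $\CL_{\Zar_G}(X)$. The one-point components lie in $X$, since otherwise the union of the remaining components would be a smaller Zariski closed set containing $X$. Thus $\CL_{\Zar_G}(X)\subseteq\CL_\Top(X)$. The reverse inclusion holds because $\Zar_G\subseteq\Top$.
\end{proof}

\begin{corollary}\label{small}
Let $G$ be an infinite abelian group with $|G|\le2^\cont$. The Zariski closures of any countably many subsets of $G$ are realized by one precompact Hausdorff group topology of weight $\log|G|$. This topology is metrizable if $|G|\le\cont$.
\end{corollary}

\begin{proof}
Take $G_\sigma=G$ for all infinite $\sigma$. A set thin in $H$ is then covered by finitely many cosets of a proper subgroup $H[m]$, so it is not Zariski dense in $H$. Since $H$ is irreducible and $X_C\cup R_C$ is Zariski dense in $H$, the set $X_C$ is thick. Apply Theorem B.
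\end{proof}

\section{The solution of Markov's problem}\label{s:A}

\begin{lemma}\label{neglthin}
A negligible subset of a subgroup $H$ of $G$ is thin in $H$ for every filtration of $G$.
\end{lemma}

\begin{proof}
Let $Y,m,k,j$ be as in Definition \ref{def:negl}, and put $\sigma=\max\{|mY/kmH|,|k^jmY|\}$. Either $\sigma$ is finite or $2^{2^\sigma}<|mH|$. In both cases $mH\not\subseteq G_\sigma$. Let $i\le j$ be the largest integer with $k^imH\not\subseteq G_\sigma$. If $i=j$, then $|k^imY/G_\sigma|\le|k^jmY|\le\sigma$. If $i<j$, then
\[
|k^imY/G_\sigma|\le|k^imY/k^{i+1}mH|\le|mY/kmH|\le\sigma.\qedhere
\]
\end{proof}

Let $v_p(m)$ denote the exponent of the prime $p$ in $m\ge1$. Multiplication by an integer prime to $p$ is an automorphism of $H/p^{v+1}H$. So for every $Y\subseteq H$,
\begin{equation}\label{unit}
|mY/p^{v+1}H|=|p^vY/p^{v+1}H|,\qquad\text{where }v=v_p(m).
\end{equation}

\begin{proof}[\bf Proof of Theorem A]
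Put $H=G^0$. By Fact \ref{zar}(i), $H$ is irreducible, and it is clopen in every Hausdorff group topology on $G$. The implication (ii)$\to$(i) is trivial.

(i)$\to$(iii) If $X$ is dense, then $(X-a)\cap H$ is dense in $H$ for every $a$. By Theorem C this set is thick for some filtration. Now apply Lemma \ref{neglthin}.

(iii)$\to$(ii) Let $a_1,\dots,a_s$ represent the cosets of $H$, and put $X_i=(X-a_i)\cap H$. Note that $s=1$ if $G$ is unbounded. By (iii) there are ultrafilters $\U_i$ on $H$ such that $X_i\in\U_i$ and no member of $\U_i$ is negligible in $H$. We shall define a filtration for which no member of any $\U_i$ is thin in $H$. Then every $X_i$ is thick, and Theorem C gives (ii).

Call an infinite cardinal $\sigma$ \emph{active} if there is $N\ge1$ such that each $\U_i$ has a member $Y$ with $|NY|\le\sigma$. If $G$ is bounded, all infinite cardinals are active. Put $G_\sigma=\{0\}$ if $\sigma$ is not active.

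Let $\sigma$ be active, with witness $N$. For a prime $p$, let $b_{i,p}$ be the least $v\in\N$ such that $|p^vY/p^{v+1}H|\le\sigma$ for some $Y\in\U_i$. By \eqref{unit}, $b_{i,p}$ exists and $b_{i,p}\le v_p(N)$. Put
\[
c_i=\prod_pp^{b_{i,p}},\qquad c=\gcd(c_1,\dots,c_s),\qquad G_\sigma=cH=c_1H+\dots+c_sH.
\]
The numbers $b_{i,p}$ do not increase with $\sigma$, so the subgroups $G_\sigma$ form an increasing chain.

We check that $|c_iH|\le2^{2^\sigma}$. Let $k$ be the product of the primes dividing $N$, and take $j\ge1$ with $N\mid k^j$. Choose $Y\in\U_i$ such that $|NY|\le\sigma$ and $|p^{b_{i,p}}Y/p^{b_{i,p}+1}H|\le\sigma$ for all $p\mid k$. Then $|c_iY/pc_iH|\le\sigma$ for these $p$. Since $kc_iH=c_iH\cap\bigcap_{p\mid k}pc_iH$, we get $|c_iY/kc_iH|\le\sigma$. Also $|k^jc_iY|\le\sigma$. As $Y$ is not negligible, either $c_iH$ is finite or $\log\log|c_iH|\le\sigma$. So $(G_\sigma)$ is a filtration.

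Finally, suppose that $Y\in\U_i$, $|mY/G_\sigma|\le\sigma$ and $mH\not\subseteq G_\sigma$. There are three cases.
\begin{itemize}
\item If $\sigma$ is finite, then $mY$ is finite and $mH$ is infinite. So $Y$ is negligible, with $k=1$.
\item If $\sigma$ is infinite and not active, then $s=1$ and $|mY|\le\sigma$. So $\sigma$ is active after all.
\item If $\sigma$ is active, then $c\nmid m$. So for some prime $p$ we have $v=v_p(m)<v_p(c)\le b_{i,p}$. Then $G_\sigma\subseteq p^{v+1}H$, and \eqref{unit} gives $|p^vY/p^{v+1}H|\le\sigma$, against the minimality of $b_{i,p}$.
\end{itemize}
Each case is contradictory, and the proof is complete.
\end{proof}

For bounded groups the criterion involves only dimensions of vector spaces over prime fields.

\begin{proposition}\label{bounded}
A subset $Y$ of a bounded abelian group $H$ is negligible in $H$ if and only if there are a prime $p$ and $v\in\N$ such that $p^vH/p^{v+1}H$ is infinite and
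\[
|p^vY/p^{v+1}H|<\log\log|p^vH/p^{v+1}H|.
\]
\end{proposition}

\begin{proof}
Let $H_p$ be the $p$-component of $H$. It is a bounded direct sum of cyclic groups, so $|p^vH/p^{v+1}H|=|p^vH_p|$ whenever either side is infinite.

Suppose that $p$ and $v$ are as stated. Let $m$ be $p^v$ times the prime-to-$p$ part of the exponent of $H$, and let $k=p$. Then $mH=p^vH_p$, and $|mY/kmH|=|p^vY/p^{v+1}H|$ by \eqref{unit}. Also $k^jmY\subseteq\{0\}$ for large $j$. So $Y$ is negligible.

Conversely, let $m,k,j$ witness negligibility. Choose $p$ with $|mH_p|=|mH|$, and put $v=v_p(m)$. By \eqref{unit}, $|p^vY/p^{v+1}H|$ is at most $|mY/kmH|$ if $p\mid k$, and at most $|k^jmY|$ if $p\nmid k$.
\end{proof}

\section{Examples and a question}\label{s:ex}

Let $\kappa=(2^\cont)^+$, so that $\omega<\log\log\kappa\le\cont$. The groups in the next three examples have size $\kappa$. By Corollary \ref{small}, no smaller group admits Zariski dense sets that behave in these ways.

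\begin{example}\label{ex1}
\emph{Zariski density and \eqref{old} do not imply potential density, even for subgroups.} Let $G=\Z(4)^{(\cont)}\oplus\Z(2)^{(\kappa)}$. Let $A\cong\Z(4)^{(\omega)}$ be a subgroup of the first summand, and put $X=A+2G$. Every proper Zariski closed subset of $G$ lies in finitely many cosets of $G[2]$, and $2X$ is infinite. So $X$ is Zariski dense. Since $|X|=\cont$, $|2X|=\omega$ and $|2G|=\cont$, condition \eqref{old} holds. However, $G^0=G$ and $|X/2G|=|2X|=\omega<\log\log|G|$. So $X$ is negligible, with $m=j=1$ and $k=2$, and is not potentially dense.
\end{example}

\begin{example}\label{ex2}
\emph{Finite unions are needed in Theorem A.} Let $G=\Z(2)^{(\kappa)}\oplus\Z(3)^{(\kappa)}$, and let $A\subseteq G[2]$ and $A'\subseteq G[3]$ be countably infinite subgroups. By Proposition \ref{bounded}, the sets $A+G[3]$ and $G[2]+A'$ are negligible in $G=G^0$, while their union is not. The union is Zariski dense but not potentially dense.
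\end{example}

\begin{example}\label{ex3}
\emph{Two potentially dense subgroups need not be dense in a common topology.} Let $G=\R\oplus\Z(2)^{(\kappa)}$, $X_1=\R$ and $X_2=\Q\oplus\Z(2)^{(\kappa)}$. The set $X_2$ is dense in the product of the usual topology and the discrete one. The set $X_1$ is thick in $G$ for the filtration with $G_\sigma=\{0\}$ for $\sigma<\cont$ and $G_\sigma=G$ for $\sigma\ge\cont$. So it is potentially dense by Theorem C.

Suppose that both sets are dense in one Hausdorff group topology. Then $2X_2=\Q$ is dense in $2G=X_1$, and hence in $G$. This gives $|G|\le2^\cont$, a contradiction.
\end{example}

\begin{remark}\label{size}
The family of all subsets of $\Z$ satisfies condition (iii) of Theorem B, by the proof of Corollary \ref{small}. It does not satisfy (i), since $\Zar_\Z$ is not Hausdorff; compare \cite[Remark 9.6]{MZ}. So under the Continuum Hypothesis, Theorem B fails for families of size $\omega_1$.
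\end{remark}

Our results do not decide whether precompact topologies still suffice for uncountable families.

\begin{question}
Suppose that a Hausdorff group topology on an abelian group realizes the Zariski closures of all members of an uncountable family. Must some precompact Hausdorff group topology do the same?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDT} M.~Bonatto, D.~Dikranjan and D.~Toller, \emph{Groups with cofinite Zariski topology and potential density}, arXiv:2110.13084.

\bibitem{Bryant} R.~M.~Bryant, \emph{The verbal topology of a group}, J. Algebra \textbf{48} (1977), 340--346.

\bibitem{MZ} D.~Dikranjan and D.~Shakhmatov, \emph{The Markov--Zariski topology of an abelian group}, J. Algebra \textbf{324} (2010), 1125--1158. Numbering as in arXiv:1005.1149.

\bibitem{HMP} D.~Dikranjan and D.~Shakhmatov, \emph{Hewitt--Marczewski--Pondiczery type theorem for abelian groups and Markov's potential density}, Proc. Amer. Math. Soc. \textbf{138} (2010), 2979--2990. Numbering as in arXiv:0912.0497.

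\bibitem{KW} D.~Dikranjan and D.~Shakhmatov, \emph{A Kronecker--Weyl theorem for subsets of abelian groups}, Adv. Math. \textbf{226} (2011), 4776--4795; arXiv:1012.4177.

\bibitem{Dow} A.~Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. \textbf{13} (1988), 17--72.

\bibitem{Eng} R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{Mar} A.~A.~Markov, \emph{On unconditionally closed sets}, Mat. Sbornik \textbf{18} (1946), 3--28.

\bibitem{Neu} B.~H.~Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{TY} M.~Tkachenko and I.~Yaschenko, \emph{Independent group topologies on Abelian groups}, Topology Appl. \textbf{122} (2002), 425--451.

\bibitem{Weyl} H.~Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod.\ Eins}, Math. Ann. \textbf{77} (1916), 313--352.

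\end{thebibliography}

\end{document}
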